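# Jamming at Half Filling: A Lattice Gas with Vogel–Fulcher Exponent One

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle-conserving lattice gas on the square lattice, with hard-core statics and a finite-range kinetic constraint, is proved to have an ideal glass transition at exactly $\rho_c=1/2$. The density of frozen particles and the Edwards–Anderson parameter jump at $\rho_c$. The crossover length diverges as $\exp[(\rho_c-\rho)^{-1+o(1)}]$, which is the Vogel–Fulcher exponent. The relaxation time diverges at least as fast, and at most as the exponential of a power. No scaling hypothesis is used.

---

A supercooled liquid slows down by many orders of magnitude over a narrow range of temperature, and dense colloids do the same under compression. The data are often fitted by the Vogel–Fulcher law, in which the logarithm of the time scale is inversely proportional to the distance from a putative ideal glass transition. At that point density correlations would stop decaying, and their limiting value, the Edwards–Anderson parameter, would jump. One would like to know whether a short-range model without disorder can behave in this way, and with what exponent.

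Toninelli, Biroli and Fisher [1] found a mechanism for such a transition in kinetically constrained spin models. Their crossover length obeys $\log\Xi\sim(\rho_c-\rho)^{-\mu}$, with $\mu\approx0.64$ inferred from numerical exponents of directed percolation (DP). The argument for their original model has a gap [2], which the spiral model avoids [3]. There $\rho_c$ is the DP threshold, and the jump and the lower bound on $\Xi$ were proved assuming a scaling conjecture. The anisotropy of critical DP has since been established [4], but neither its threshold nor its exponents are known exactly. Particle-conserving versions have been studied by simulation and physical arguments [5]. Exact thresholds are known for conservative East chains [6,7] and dipole-conserving chains [8], but these freeze continuously, with power laws.

Here we couple conservative East chains so that the transition becomes discontinuous while its location stays exact. To our knowledge this is the first kinetically constrained model in finite dimension with a discontinuous jamming transition for which both $\rho_c$ and $\mu$ are determined. It also conserves particles, and $\mu=1$.

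Fix an integer $m$. A configuration is $\eta\in\{0,1\}^{\mathbb Z^2}$, with $1$ denoting a particle. The contents of $(x,y)$ and $(x+1,y)$ are exchanged at rate one provided that

- the site $(x-1,y)$ is empty, and
- either $(x-2,y)$ is empty, or the rectangle $\{x-1,x\}\times\{y-m,\dots,y-1\}$ is empty.

Such exchanges are called *legal*. The constraint does not involve the two exchanged sites, so the Bernoulli measure of any density $\rho\in(0,1)$ is reversible. All probabilities refer to this measure, and we write $\varepsilon=\frac12-\rho$.

Let $\phi_L$ be the probability that the origin is occupied and cannot be emptied by legal exchanges inside $[-L,L]^2$. The frozen density is $\phi=\lim_L\phi_L$. Let $C(t)$ be the equilibrium autocovariance of the occupation of the origin, and $q=\lim_{t\to\infty}C(t)$. Given a constant $c_0>0$, define
$$\Xi=\min\{L:\phi_L<c_0\},\qquad \tau=\inf\{t:C(t)<c_0/10\}.$$

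**Theorem.** *For every sufficiently large $m$ there is $c_0>0$ such that:*

*(i) for $\rho<\frac12$ the dynamics is ergodic and $\phi=q=0$;*

*(ii) for $\rho\ge\frac12$ we have $\phi\ge c_0$ and $q\ge c_0(1-\rho)^2$;*

*(iii) for every $\delta>0$ and all sufficiently small $\varepsilon>0$,*
$$\varepsilon^{-1+\delta}\le\log\Xi\le C\varepsilon^{-1}\log^2(1/\varepsilon);$$

*(iv) for all sufficiently small $\varepsilon>0$, $\;c\,\Xi\le\tau\le\exp(\varepsilon^{-10})$.*

Here and below, $c$ and $C$ are positive constants that may depend on $m$ and $\delta$.

The following picture guides the proof. A mobile stretch of length $\ell$ carries a surplus of vacancies of order $\varepsilon\ell\pm\sqrt\ell$, with which it can lengthen the mobile stretch in the rows above. For $\ell<\varepsilon^{-2}$ the fluctuations dominate. Doubling the stretch then takes about $\sqrt\ell$ rows, each of which may freeze. The total cost up to $\ell=\varepsilon^{-2}$ is about $1/\varepsilon$.

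We begin by constructing frozen particles. Intervals are sets of integers. In a given row, let
$$S(z,x]=\sum_{z<u\le x}(1-2\eta_u).$$
This is a random walk with steps $\pm1$ and drift $2\varepsilon$.

Group the rows into *slabs* of $h=\lfloor m/2\rfloor$ rows, numbered upwards. Choose a column $o$, the *wall*, and a starting slab $s_0$, and set $Z_{s_0}=\emptyset$. For a row of slab $s>s_0$ put
$$W(z,x]=S(z,x]-\tfrac13|Z_{s-1}\cap(z,x]|,\qquad Q(x)=\max_{o\le z\le x}W(z,x].$$
A site $x>o$ of this row is a *record* if $W(z,x]<0$ for all $z\in[o,x)$. Let $Z_s$ be the set of columns containing a record of slab $s$. We call these columns *marks*, and $s-s_0$ the *age*. The wall counts as a record in every row. Adding particles or marks can only add records.

**Lemma 1.** *If only bonds $(x,x+1)$ with $x\ge o+3$ are used, every record $x>o$ stays occupied.*

*Proof.* Fix a row of slab $s$. By induction on $s$, each column of $Z_{s-1}$ has a permanently occupied site within the $m$ rows below. Compute $W$ and $Q$ from the initial configuration, and let $J(x)$ be the net number of particles that have crossed $(x,x+1)$ leftwards.

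Suppose an exchange on $(x,x+1)$ is legal and its particle is at $x$. If $x-2$ is empty, put $z=x-3$. Otherwise the rectangle is empty, so $x-1$ and $x$ are unmarked, and we put $z=x-2$. In both cases $(z,x]$ holds exactly one particle, and $x-z-\frac13|Z_{s-1}\cap(z,x]|\ge2$. Initially this interval held $1-J(x)+J(z)$ particles. Hence
$$2J(x)\le 2J(z)+W(z,x].\tag{1}$$
Applying (1) after each leftward jump shows inductively that $2J\le Q$ at all times.

A record $x$ is initially occupied, since an empty site contributes at least $\frac23$ to $W$. Consider the first jump of its particle. A leftward jump would give $J(x-1)=1$, whereas $Q(x-1)<\frac43$ because $x$ is a record. Just before a rightward jump, (1) would give $0\le Q(z)+W(z,x]$, which is also impossible at a record. ∎

Consequently,
$$\phi_L\ge P(x\text{ is a record})\quad\text{in any row, whenever }x\ge o+L+3.\tag{2}$$
The next lemma lets us replace one record process by another that has a nearer wall.

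**Lemma 2.** *Let $X$ be a record process. Let $Y$ be one with wall $o$ and starting slab $s_0$, neither smaller than those of $X$. Suppose that $o=x_{s_0}\le\dots\le x_s$, and that for $s_0<u\le s$ every row of slab $u$ has an $X$-record in $[x_{u-1},x_u]$. Then every $Y$-record of slab $s$ to the right of $x_s$ is an $X$-record.*

*Proof.* By induction, the $Y$-marks of slab $u-1$ beyond $x_{u-1}$ are $X$-marks. In a row of slab $u$, take an $X$-record $z\in[x_{u-1},x_u]$ and a $Y$-record $x>x_u$. Then $W_X(z',x]\le W_Y(z',x]<0$ for $z\le z'<x$. Since $z$ is an $X$-record, $W_X(z',x]<0$ also for $z'<z$. ∎

In particular, for a fixed wall, records increase stochastically with age. Unless stated otherwise, we take $o=s_0=0$.

We next show that marks fill an interval of length up to $\varepsilon^{-2}$ within logarithmically many slabs. Let $n=4^{k_1}$ and $0\le\varepsilon\le 2^{-k_1}$. Divide $(0,n]$ into *$k$-blocks* of length $4^k$. A $k$-block is *charged* in slab $s$ if it contains at least $15\cdot2^k$ marks of $Z_s$. Let $p_k(s)$ be the expected fraction of uncharged $k$-blocks, and let $\zeta=4^{-1000}$.

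**Lemma 3.** *There is an absolute constant $k_0$ such that, for all sufficiently large $h$,*
$$p_k(s)\le\zeta^{\,k-k_0+1}\qquad(k_0\le k\le k_1,\ \ s\ge2000k_1).$$

*Proof.* Condition on $Z_s$. The rows of slab $s+1$ are then independent. Call a multiple $x$ of $4^j$ *$j$-shielded* if, for every $i\le x/4^j$, at least half of the $i$ $j$-blocks immediately to its left are charged. Scanning from the right, we can cover the unshielded points by disjoint intervals in which most blocks are uncharged. So there are at most twice as many unshielded points as uncharged blocks.

We use two estimates. First, each record lowers the running minimum of $W$ by at most $\frac43$. A row therefore has at least
$$-\tfrac34\max_{z\le x}W(z,x']\tag{3}$$
records in $(x,x']$.

Second, suppose that $j\le k_1$ and that
$$|Z_s\cap(x-r,x]|\ge\tfrac{15}2(r2^{-j}-b2^j)\quad\text{for all }r\le x.$$
This holds with $b=1$ if $x$ is $j$-shielded, and with $b=2$ if $x$ is at most $4^j$ to the right of such a point. Apply the maximal inequality to the supermartingale $\exp[\theta(S-2\varepsilon r)-\theta^2r/2]$ with $\theta=2^{-j}$. Outside an event of probability $e^{-v}$, we obtain
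$$W(x-r,x]\le(v+\tfrac52b)2^j-2(2^{-j}-\varepsilon)r\quad\text{for all }r\le x.\tag{4}$$

Now let $I=(x,x']$ be a $k$-block.

(a) Suppose the left end of the $(k+1)$-block containing $I$ is $(k+1)$-shielded. By (4) with $v=1$ and $b=2$, a row has $Q(x)\le12\cdot2^k$ with probability at least $\frac12$. When $k=k_1$ no assumption is needed, as $Q(0)=0$. By the central limit theorem, the independent event $S(x,x']\le-32\cdot2^k$ has probability at least $2\gamma$ for $k\ge k_0$, where $\gamma>0$ and $k_0$ are absolute constants. If both events occur in some row, (3) shows that $I$ is charged. So $I$ is uncharged in slab $s+1$ with probability at most $(1-\gamma)^h$.

(b) Suppose $x'$ is $(k-d)$-shielded with $d\ge4$. Apply (4) at $x'$ with $j=k-d$, $b=1$ and $v=4^d/2$. For all $r\ge4^k$ it gives $W(x'-r,x']\le-\frac43\,2^{k+d}$. By (3), each row has at least $16\cdot2^k$ records in $I$, except with probability $\exp(-4^d/2)$.

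Declare that no point is $j$-shielded for $j<k_0$, and set $p_j=1$ for such $j$. Set also $p_{k_1+1}=0$. Take the least $d\ge4$ for which $x'$ is not $(k-d)$-shielded. Use (a) if $d=4$, and (b) with $d-1$ otherwise. Averaging over $I$ gives
$$p_k(s+1)\le2p_{k+1}(s)+\sum_{d\ge4}2\cdot4^d\beta_d\,p_{k-d}(s),$$
where $\beta_4=(1-\gamma)^h$ and $\beta_d=\exp(-h4^{d-1}/2)$ for $d\ge5$.

Choose $h$ so large that $2\zeta+2\sum_d(4/\zeta)^d\beta_d\le\frac12$. The quantity
$$B_s=\max_{k_0\le k\le k_1}p_k(s)\,\zeta^{-(k-k_0+1)}$$
then satisfies $B_{s+1}\le\frac12\max(B_s,1)$ and $B_0\le\zeta^{-k_1}$. The lemma follows. ∎

Taking $k=k_0$ gives
$$E|Z_s\cap(0,4^{k_1}]|\ge7\cdot2^{-k_0}4^{k_1}\qquad(s\ge2000k_1).\tag{5}$$
We fix $c_0=6\cdot2^{-k_0}/h$.

From now on, estimates at scale $n$ hold for all large $n$, uniformly in $0\le\varepsilon\le(4n)^{-1/2}$. Let $F(n,r,A)$ be the probability that, at age $A$, some row of the slab has $\lceil r\rceil$ consecutive sites in $(0,n]$ without a record. It is nonincreasing in $A$. We claim that
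$$F(n,n^{1/40},\lceil\log^2n\rceil)\le n^{-10}.\tag{6}$$
To see this, round $n$ up to a power of four, and choose $4^j$ of order $n^{1/60}$. By Lemma 3, all $j$-blocks are charged in the preceding slab except with probability $Cn^{-15}$. Then apply (b) to all rows and all $k$-blocks, where $4^k\in(n^{1/40}/8,\,n^{1/40}/2]$.

An essential singularity requires much smaller error probabilities than (6). We obtain them by showing that a large gap between records needs many independent failures. Assume that, for some $\delta\le1/40$ and some $A=\lceil\log^Cn\rceil$,
$$F(n,n^\delta,A)\le n^{-10}.\tag{7}$$
Put $r=\lceil n^\delta\rceil$ and $w=2r^3$, and call the intervals $(iw,(i+1)w]$ *cells*.

A cell is *dense* in a slab if, in every row, any $r$ consecutive sites of the cell include a record. It is a *guard* in slab $s$ if it is dense in slabs $s-A,\dots,s-1$ and every row of slab $s$ has a record in its right half. We declare $(-w,0]$ to be a guard for all $s>A$.

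If $(b,b+w]$ is a guard in slab $s$, Lemma 2 applies to the process $Y$ with wall $b$ and starting slab $s-A-1$. Indeed, let $x_u$ advance by $r$ per slab for $u<s$, and take $x_s=b+w$. Thus the records of slab $s$ beyond $b+w$ include those of $Y$. For the cell $(-w,0]$ we use the wall $0$.

**Lemma 4.** *Assume (7). Let $1\le N\le\sqrt n$ and $T=10A^2N$. Fix a slab $s$ and a window of consecutive cells of total length at most $n$, divided into a left and a right part. Outside an event of probability $n^{-N}$, the following holds. If the left part contains a guard in each of the slabs $s-T+1,\dots,s$, then in slab $s$ the non-guard cells of the right part have total length at most $Nn^{1/2+2\delta}$.*

*Proof.* We first describe the exceptional event. Everything refers to the given window and these $T$ slabs.

An *error of the first kind* is a triple $(b,L,u)$ for which the process with wall $b$ and starting slab $u-A-1$ has, in some row of slab $u$, $r$ consecutive non-records in $(b,b+L]$. It depends only on those columns in slabs $u-A,\dots,u$. By (7), its probability is at most $n^{-10}$.

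An *error of the second kind* is an interval of $w/2$ sites in one row on which $S\ge r^2/4$. By Hoeffding's inequality its probability is at most $e^{-cr}\le n^{-10}$.

There are at most $n^3$ candidates of each kind. So, except with probability $2n^{-7N}$, neither kind has $N$ occurrences on pairwise disjoint sets of sites.

Put $K=15hA^2N$. There are at most $n^{4K}$ families of at most $K$ disjoint row intervals. For each family, the sum of $S$ over its intervals has at most $Kn$ steps and mean at most $K\sqrt n$. Hoeffding's inequality and a union bound show that, except with probability $n^{-4K}$,
$$\sum S\le5K\sqrt{n\log n}\quad\text{for every such family}.\tag{8}$$
We now exclude these events, and the rest of the argument is deterministic.

In each slab, the *segment* of a guard consists of the cells after it, up to and including the next guard, or up to the end of the window. Call a segment *faulty* if it contains a cell that is not dense. A faulty segment yields an error of the first kind on the segment together with its guard. These errors are disjoint if we keep every other faulty segment in each slab, and only slabs in one residue class modulo $A+1$. Hence there are at most $4AN$ faulty segments in all. In particular, there are $A$ consecutive slabs with no faulty segment, ending at some $s'<s$.

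For $s'<u\le s$, let $U_u$ be the union of the left part and the faulty segments of slabs $u-A,\dots,u-1$. Every cell of the window outside $U_u$ was dense in all those slabs. Call such a cell *overrun* in slab $u$ if it is not a guard. Let $O$ be the total number of overrun cells, summed over $u$.

The right half of an overrun cell has no record in some row. Extend it to a maximal record-free interval of that row within the window, which we call a *run*. Because the left part contains a guard, the run begins just after a record. So $W\ge0$ on the run and on each of its initial pieces. Each half-cell outside $U_u$ contains at least $r^2$ marks. Therefore
$$\tfrac13r^2O\le\sum_{\text{runs}}S.\tag{9}$$

We next count the runs. If the first $w/2$ sites of a run avoid $U_u$, they contain at least $r^2-1$ marks and form an error of the second kind. There are fewer than $N$ such runs. Any other run contains the last site of a connected component of $U_u$. Summed over $u$, the number of components is at most $T+4A^2N$. So there are at most $N+h(T+4A^2N)\le K$ runs, and (8) and (9) give
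$$O\le15K\sqrt{n\log n}\,/r^2.$$

Finally, consider a cell of the right part at the first slab $u>s'$ in which it belongs to a faulty segment. It lies outside $U_u$. So it is either overrun or the last cell of that segment. At most $O+4AN$ cells of the right part therefore enter faulty segments after $s'$. A non-guard cell of the right part in slab $s$ is one of these or is overrun. The total length of such cells is at most
$$w(2O+4AN)\le Nn^{1/2+2\delta}.\qquad∎$$

By (6), Lemma 4 is available with $\delta=1/40$. It also improves its own hypothesis.

**Lemma 5.** *For every $\delta>0$ there is $C$ such that $F(n,n^\delta,\lceil\log^Cn\rceil)$ decays faster than any power of $n$.*

*Proof.* For $\delta=0.6$, apply Lemma 4 with exponent $1/40$, with $N=\lceil\log n\rceil$, and with left part $(-w,0]$. This suffices because a guard contains a record in each row.

Suppose the statement holds for some $\delta\le0.6$ with age $A_1$. Let $A_2$ be the age required for $0.6$. Put $r=\lceil n^\delta\rceil$ and $\ell=(A_2+1)r$. Except with superpolynomially small probability, all rows of slabs $A_1+1,\dots,A_1+A_2$ have a record in any $r$ consecutive sites of $(0,n]$.

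For each $o\in[0,n-\ell]$, apply Lemma 2 with wall $o$, starting slab $A_1$, and $x_u$ advancing by $r$ per slab. The records of slab $A_1+A_2$ then include those of the new process on $(o+\ell-r,o+\ell]$. For $o=0$ they include them on all of $(0,\ell]$. Since $\ell^{0.6}\le n^{0.7\delta}$, the statement for $0.7\delta$ fails with additional probability at most $nF(\ell,\ell^{0.6},A_2)$. This is superpolynomially small, and iteration proves the lemma. ∎

We can now bound $\Xi$ from below. Fix a small $\delta$. Take $n=\lfloor1/(4\varepsilon^2)\rfloor$ and $N=\lfloor n^{1/2-3\delta}\rfloor$. By Lemma 5, hypothesis (7) holds.

Divide the positive half-line into intervals $I_1,I_2,\dots$ of length $w\lfloor n/(2w)\rfloor$, and let $I_0=(-w,0]$. Put $i_*=\lceil e^N\rceil+1$. Apply Lemma 4 to the windows $I_{i-1}\cup I_i$ for all $i\le i_*$ and all $s\le(i_*+2)T$. The total exceptional probability is at most $i_*(i_*+2)Tn^{-N}=o(1)$.

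Outside this event, induction on $i$ shows that the non-guard cells of $I_i$ have total length at most $n^{1-\delta}$ whenever $A+iT<s\le(i_*+2)T$. In particular $I_i$ contains a guard, which is what the next step requires.

Thus, for $\lceil\log^2n\rceil$ consecutive slabs, every row has a record in any $2n^{1-\delta}$ consecutive sites of $I_{i_*}$. Start a new process just below these slabs, with its wall at the left end of $I_{i_*}$. By Lemma 2, its records in the last slab are records of the original process, apart from those in the first $o(n)$ columns. Apply (5) to the new process, with $4^{k_1}$ the largest power of four not exceeding $|I_{i_*}|$. It follows that some site of $I_{i_*}$ is a record with probability at least $c_0$. By (2),
$$\phi_L\ge c_0\qquad\text{for all }L\le e^N.$$
Since $\delta$ is arbitrary, this proves the lower bound in (iii).

We turn to the unjamming of the system for $\varepsilon>0$. As in bootstrap percolation [9], it proceeds from rare nuclei. Call column $x$ *open* in a row if sites $x-1$ and $x$ of that row can be emptied simultaneously by legal exchanges.

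A row does not influence the rows below it, and legal sequences are reversible. So any change that can be made to one row can be made with all other rows restored afterwards. If $x$ is open in the $m$ rows below row $y$, we can therefore empty the rectangle by treating those rows from the top down. We may then use the bond $(x,x+1)$ of row $y$ whenever $x-1$ is empty, and restore the lower rows.

Suppose $[a,b]$ is open in the $m$ rows below a given row. In that row, put
$$R(x)=\max_{a-2\le z\le x}S(z,x].$$
Sweep from left to right, maintaining a string of consecutive vacancies that ends at the current site. A new vacancy lengthens the string by one. A new particle is moved left until one vacancy of the string precedes it, which shortens a nonempty string by one. This is the recursion obeyed by $R$. Hence for $x\le b$ we can gather $R(x)$ consecutive vacancies ending at $x$.

Beyond $b$ we continue, leaving two vacancies before each particle. These moves need no help from below. We conclude that
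$$x\in[a,b]\text{ is open if }R(x)\ge2,\qquad(b,b+g]\text{ is open if }R(b)\ge2g+2.\tag{10}$$

To build a nucleus, start with an empty rectangle of $m$ rows and columns $[0,b_0]$, where $b_0$ is a large constant. Suppose a group of $m$ rows is open on $[1,b]$, and put $g=\lceil\frac14\max(\sqrt b,\varepsilon b)\rceil$. Require of each of the next $m$ rows that sites $0$ and $1$ be empty, that $S(1,x]\ge0$ for all $x\le b$, and that $S(1,b]\ge2g$. By (10), these rows are open on $[1,b+g]$.

The event $S(1,b]\ge2g$ has probability at least $c$. This follows from Chebyshev's inequality if $\varepsilon b\ge\sqrt b$, and from the central limit theorem otherwise. Every sequence with a nonnegative sum has a cyclic shift whose partial sums are all nonnegative. So each row meets the requirements with probability at least $c/b$.

For $\ell\ge100m\varepsilon^{-4}$, we reach an open interval of length $\ell$ after at most $C\varepsilon^{-1}\log\ell$ groups. We call this event a *nucleus*. It involves at most $2\ell$ columns and has probability
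$$p(\ell)\ge\exp(-C\varepsilon^{-1}\log^2\ell).\tag{11}$$

Above a nucleus, typical rows suffice. Suppose a group is open on $[a,a+\ell]$, and put $\lambda=\lfloor\varepsilon\ell/(16m)\rfloor$. In the $j$th row of the next group, $0\le j<m$, set $a_j=a+j\lambda$ and require
$$S(a_j,x]\ge\varepsilon(x-a_j)\qquad\text{for }a_j+\lambda\le x\le a+\ell.$$
By the exponential maximal inequality, this fails with probability at most $e^{-\varepsilon^2\lambda/2}$. It implies that $R\ge2$ on $[a_j+\lambda,a+\ell]$ and that $R(a+\ell)\ge\varepsilon\ell/2$. By (10), the new group is open on $[a+m\lambda,\,a+\ell+g]$, where $g=\lfloor\varepsilon\ell/4\rfloor-1\ge3m\lambda$.

The length thus grows by a factor between $1+\varepsilon/8$ and $1+\varepsilon/4$. The right end advances at least three times as far as the left end. Summing over groups, the growth continues forever except with probability
$$Ce^{-c\varepsilon^3\ell}.\tag{12}$$

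Let $L\ge C\ell$. Follow the growth until the right end first lies at a distance $b\ge L/2$ from the left end of the nucleus. Then $b\le L$, fewer than $L$ rows have been used, and the last group is open on $[b/3,b]$.

Consider the translates of this construction whose last group lies just below row $0$ and whose nuclei start in $[-2b/3,-b/2]$. Each of them opens $[-b/6,b/3]$ in that group. At least $cL/\ell$ of these nuclei are disjoint, and the rows above them are independent of which ones occur. By translation invariance in the vertical direction,
$$\phi_L\le\exp[-c\,p(\ell)L/\ell]+Ce^{-c\varepsilon^3\ell}.\tag{13}$$
Taking $\ell=\lceil100m\varepsilon^{-4}\rceil$ and using (11) proves the upper bound in (iii). Letting first $L$ and then $\ell$ tend to infinity shows that $\phi=0$ for every $\rho<\frac12$.

The same construction proves ergodicity. In row $0$ we have $R(-1)\ge1$ with probability tending to one. We can then empty site $-1$ by a sweep, exchange sites $0$ and $1$, and undo the sweep. Almost surely, therefore, every horizontal transposition is realized by a finite legal sequence.

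As in [7,10], a function invariant under the dynamics has zero Dirichlet form, and so is unchanged by these transpositions. They can move any finite box onto a disjoint one. The Hewitt–Savage argument then shows that the function is constant. This proves (i).

The jump at the transition is already contained in Lemma 3. At $\varepsilon=0$, the bound (5) holds for arbitrarily large $k_1$. The first $L+3$ columns contribute negligibly to it, so (2) gives $\phi_L\ge c_0$ for every $L$. Since adding particles adds records, $\phi\ge c_0$ for all $\rho\ge\frac12$.

The event that the origin is frozen is invariant under the dynamics. Its covariance with $\eta_0$ is $\phi(1-\rho)$. The Cauchy–Schwarz inequality gives $q\ge\phi(1-\rho)^2$, which completes (ii).

It remains to bound the relaxation time. Let $P_t$ be the semigroup, so that $C(t)=\operatorname{Var}(P_{t/2}\eta_0)$, and take $L=\Xi-1$. An influence from outside $[-L,L]^2$ reaches the origin only through a chain of at least $cL$ successive clock rings. For $t\le c'L$ with $c'$ small, such a chain has exponentially small probability. Hence $P_{t/2}\eta_0\ge0.9$ on the event defining $\phi_L$. The mean of $\eta_0$ is below $\frac12$, so $C(t)\ge0.16\,c_0$ throughout this time. This gives $\tau\ge c\,\Xi$.

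For the upper bound, take $\ell=\lceil\varepsilon^{-5}\rceil$. Call an empty rectangle of $m$ rows and $\ell+2$ columns a *pad*. Starting from a pad, run the growth above until it reaches a group whose incoming interval has length at least $4\ell/\varepsilon$. In that group $R\ge\ell+2$ at the right end of the incoming interval. Sweeping its rows, from the top down, creates a new pad at a fixed displacement $v$ from the old one. The intermediate rows are restored. This operation is reversible and takes place in a box of at most $\varepsilon^{-8}$ sites. By (12), it is available except with probability $Ce^{-c/\varepsilon^2}$.

Place *stations* at displacements $0,-v,\dots,-Mv$, where $M=\lceil\exp(\varepsilon^{-1}\log^3(1/\varepsilon))\rceil$. Station $0$ lies just below row $0$, centred on the origin. Let $G$ be the event that all $M$ operations are available, that some station other than $0$ is the top of a nucleus, and that $R(-1)\ge1$ in row $0$ above station $0$. By (11) and (12), $P(G)\to1$ as $\varepsilon\to0$.

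On $G$, the pad at a station can be switched on or off whenever the preceding station has a pad or is the top of the nucleus. These are the rules of the East model, and we use its standard recursion [11]: switch the midpoint, switch the target, then switch the midpoint back. This produces a pad at station $0$ with at most $\log_2M+2$ pads on at any time. We then exchange sites $0$ and $1$ and undo everything else.

Along this legal path, the configuration differs from the initial one in at most $\log_2M+5$ boxes. These come from a fixed list of at most $3M$ boxes, each with at most $\varepsilon^{-8}$ sites. So any configuration lies on the paths of at most $(3M\,2^{\varepsilon^{-8}})^{\log_2M+5}$ initial configurations. Erase loops from the paths and note that exchanges preserve the measure. The Cauchy–Schwarz inequality then gives, for $|f|\le1$,
$$E|f(\eta^{01})-f(\eta)|\le2P(G^c)+H\sqrt{\mathcal D(f)},\qquad\log H\le C\varepsilon^{-9}\log^3(1/\varepsilon).$$
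Here $\eta^{01}$ is the exchanged configuration and $\mathcal D$ is the Dirichlet form.

Take $f=P_t(\eta_0-\rho)$, for which the spectral theorem gives $\mathcal D(f)\le1/t$. In $C(t)=E[(\eta_0-\rho)f]$, replace $\eta_0$ by the average of the next $j$ sites of its row. The error telescopes over nearest-neighbour exchanges, so
$$C(t)\le j^{-1/2}+j\,[\,2P(G^c)+H/\sqrt t\,].$$
Fix $j>(20/c_0)^2$ and take $t=H^2/\varepsilon$. For small $\varepsilon$ the right side is below $c_0/10$. This proves (iv) and the theorem.

The mechanism differs from the anchoring of DP paths at T-junctions in [1,3]. The threshold is that of a single chain, because a long mobile stretch eventually pays for its own growth at any positive drift. The jump occurs because frozen sites in one slab produce more of them in the next, on every scale up to $\varepsilon^{-2}$. Only random-walk fluctuations enter, which is why the exponent can be computed.

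The result has limits. The constraint is oriented, particles are conserved row by row, and the range $m$ must be large. Nothing is claimed about the exponents of the knights or spiral models. The exponent one is established for the length $\Xi$; for $\log\tau$ we have only shown that it lies between $\varepsilon^{-1+o(1)}$ and $\varepsilon^{-10}$. Determining the time exponent, and finding a reflection-symmetric model with the same exact behaviour, remain open.

---

[1] C. Toninelli, G. Biroli and D. S. Fisher, Phys. Rev. Lett. **96**, 035702 (2006).

[2] M. Jeng and J. M. Schwarz, Phys. Rev. Lett. **98**, 129601 (2007); reply by C. Toninelli, G. Biroli and D. S. Fisher, *ibid.* **98**, 129602 (2007).

[3] C. Toninelli and G. Biroli, arXiv:0709.0378; G. Biroli and C. Toninelli, arXiv:0709.0583.

[4] H. Duminil-Copin, V. Tassion and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

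[5] Y. Shokef and A. J. Liu, arXiv:0909.0740; A. Ghosh, E. Teomy and Y. Shokef, arXiv:1310.8273.

[6] C. Wang and Z.-C. Yang, *Freezing transition in particle-conserving East model*, arXiv:2307.01993.

[7] A. Shapira, *Universality in dimension 1 of kinetically constrained lattice gases*, arXiv:2608.13208. With the rectangle condition always, or never, satisfied, a row of the present model is a mirror image of the 1-East, or 2-East-and, chain studied there. Lemma 1 and the sweep leading to (10) adapt the counting arguments of [6,7] to an inhomogeneous row.

[8] A. Morningstar, V. Khemani and D. A. Huse, arXiv:2004.00096; C. Pozderac, S. Speck, X. Feng, D. A. Huse and B. Skinner, arXiv:2210.02469.

[9] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[10] L. Bertini and C. Toninelli, J. Stat. Phys. **117**, 549 (2004).

[11] P. Sollich and M. R. Evans, Phys. Rev. Lett. **83**, 3238 (1999); F. Chung, P. Diaconis and R. Graham, Adv. Appl. Math. **27**, 192 (2001).
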